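\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\rk}{rk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[1]{\langle #1\rangle}

\title{Nekrasov Functions of Arbitrary Rank, Bilinear Relations\\
and Quantum $q$-Difference Toda Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Fourier series of five-dimensional Nekrasov functions of rank $N$ satisfy the
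bilinear $q$-difference Toda equation, for every $N$, every Chern--Simons level and generic
integration constants. This was conjectured by Bershtein, Gavrylenko and Marshakov. The relation
on $q$-deformed conformal blocks proved by Bershtein and Gonin is the case of one algebraic
solution. We also remove the condition $q_1q_2=1$. In the standard range of levels, with up to
$2N$ fundamental hypermultiplets, refined Nekrasov functions give noncommuting tau functions
which solve the quantum Toda equation.

\smallskip\noindent
\emph{Key words:} Nekrasov partition function; conformal blocks; tau functions; Toda equation;
blowup relations
\end{abstract}

\section{Introduction}

{\bf Conformal blocks and the Toda equation.}
Let $\cZ(u_1,\dots,u_N|z)$ be the Nekrasov function of pure five-dimensional gauge theory with
parameters $(q_1,q_2)=(q^{-1},q)$. By the AGT relation it is a conformal block of the
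$q$-deformed $W$-algebra in the Whittaker limit. Bershtein and Gonin \cite[Section~9]{BG} used
Fock modules of the algebra of $q$-difference operators to prove that
\begin{equation}\label{eq:BG}
\sum_{n_0+\dots+n_{N-1}=0}
\cZ\big(q^{n_0},q^{\frac1N+n_1},\dots,q^{\frac{N-1}N+n_{N-1}}\big|z\big)
=\frac{z^{\sum_i i^2/2N^2}\,\big(q^{\frac1N}z^{\frac1N};q^{\frac1N},q^{\frac1N}\big)_\infty}
{\prod_{i\ne j}\big(q^{1+\frac{i-j}N};q,q\big)_\infty},
\end{equation}
where $i$ and $j$ run over $0,\dots,N-1$.

This identity is one instance of a conjecture of Bershtein, Gavrylenko and Marshakov
\cite[Section~3]{BGM}. Include in $\cZ$ a Chern--Simons term of level $k$, where $0\le k\le N$,
and assume $\prod u_\alpha=\prod s_\alpha=1$. Let $Q$ be the root lattice of $\mathfrak{sl}_N$,
let $\omega_1,\dots,\omega_{N-1}$ be the fundamental weights, and let $\omega_0=0$. The
conjecture says that the series
\begin{equation}\label{eq:Tj}
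\cT_j(z)=\sum_{\Lambda\in Q+\omega_j}s^\Lambda\,\cZ\big(uq^\Lambda\big|z\big),
\qquad j\in\ZZ/N\ZZ,
\end{equation}
satisfy the deautonomized Toda equation
\begin{equation}\label{eq:BGM}
\cT_j(qz)\,\cT_j\big(q^{-1}z\big)=\cT_j(z)^2
-z^{1/N}\,\cT_{j+1}\big(q^{k/N}z\big)\,\cT_{j-1}\big(q^{-k/N}z\big).
\end{equation}
The series \eqref{eq:Tj} contain $2N-2$ free constants $u,s$. Identity \eqref{eq:BG} corresponds
to $k=0$ and to the single point $s_\alpha=1$, $u_{\alpha+1}/u_\alpha=q^{1/N}$.

\medskip
{\bf Earlier work.}
Fourier series of this kind are the dual partition functions of Nekrasov and Okounkov \cite{NO}.
For $N=2$, equation \eqref{eq:BGM} is a $q$-Painlev\'e equation. In this case the formula goes
back to \cite{BS16} and was proved in \cite{BS18,MN}; see \cite{JNS,St} for $q$-Painlev\'e~VI.
For $N>2$ we know of proofs only at special $u$, namely \eqref{eq:BG} and a result of Takasaki
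quoted in \cite[Section~3]{BGM}; compare \cite[Section~2.3]{GGH}. Nagoya \cite{Nagoya} obtained
determinantal identities for tau functions of rank $N$ with matter, and Kim and Wang \cite{KW}
proposed a bootstrap method for finding bilinear relations. Hirota equations for
five-dimensional gauge theory are also the subject of the very recent preprint \cite{GM}, whose
full text was not available to us.

For $q_1q_2\ne1$ the tau functions should become noncommuting operators. This was proposed for
$N=2$ in \cite{BGM17} and discussed further in \cite{BGM}. The bilinear relations needed for pure
gauge theory of rank $2$ were proved by Shchechkin \cite{Sh}, who derived them from the
Nakajima--Yoshioka blowup equations. Four-dimensional analogues in rank $2$ are studied in
\cite{BST1,BST2}.

\medskip
{\bf Main result.}
We consider arbitrary $N$ and generic $u,q_1,q_2$, and we allow $F\ge0$ fundamental
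hypermultiplets. Put $p=q_1q_2$. In Definition~\ref{def:tau} we form operator-valued Fourier
series $\tau_{j,l}$, $(j,l)\in\ZZ^2$, from the Nekrasov function. Here $j$ is the total charge of
the lattice vector and $l$ is the discrete time.

\begin{Theorem}\label{th:intro}
If $-N<k\le N-F$, then
\begin{equation}\label{eq:intro}
\tau_{j,l+1}\,\tau_{j,l-1}=\tau_{j,l}^2-\tau_{j+1,l}\,\tau_{j-1,l}.
\end{equation}
If $k=-N$ and $F\le2N$, the same holds with an explicit rational factor in the last term. If
$p=1$, then \eqref{eq:intro} holds for all $k\in\ZZ$ and all $F\ge0$. In particular, the series
\eqref{eq:Tj} satisfy \eqref{eq:BGM} for all $N$ and $k$.
\end{Theorem}

We also prove the relations $\tau_{j+r,l+d}\,\tau_{j,l}=p^{rd/2}\,\tau_{j,l}\,\tau_{j+r,l+d}$
expected of variables in one quantum cluster (Theorem~\ref{th:comm}). All identities are
identities of formal series in $z$; we do not study convergence.

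\begin{Example}
Let $N=2$, $k=F=0$ and $u_1u_2=1$. Put
\[
\mathsf B_d=\sum_{n\in\ZZ}
\cZ\big(u_1t_1^n,u_2t_1^{-n};t_1^2,t_2/t_1\big|t_1^dz\big)\,
\cZ\big(u_1t_2^n,u_2t_2^{-n};t_1/t_2,t_2^2\big|t_2^dz\big).
\]
Then \eqref{eq:intro} amounts to $\mathsf B_2=(1-z^{1/2})\mathsf B_0$. Up to normalization, this
is the relation conjectured in \cite[Appendix~B]{BS16} and proved in \cite{Sh}.
\end{Example}

\begin{Example}\label{ex:finite}
Let $N=2a$. The leading term in $z$ of one Fourier coefficient of \eqref{eq:intro} is
\[
\sum_{|I|=a}
\frac{1-p^a\prod_{i\in I}u_i\big/\prod_{j\notin I}u_j}
{\prod_{i\in I,\,j\notin I}(1-u_j/u_i)(1-pu_i/u_j)}
=\sum_{|I|=a+1}\frac1{\prod_{i\in I,\,j\notin I}(1-u_j/u_i)(1-pu_i/u_j)},
\]
where $I\subset\{1,\dots,N\}$.
\end{Example}

{\bf Idea of the proof.}
The Fourier coefficients of a product of two tau functions are instanton sums on the resolution
of $\mathbb C^2/\ZZ_2$. We first replace the resolution by the orbifold. Its instanton sum runs
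over Young diagrams colored as a chessboard. If the boxes of one color are fixed, the sum over
the boxes of the other color is a sum over subsets of a finite set. In this way the Toda equation
on the orbifold reduces, in every order, to the identity of Example~\ref{ex:finite}. We then go
from the orbifold to the resolution by an infinite sequence of reflections of alternating colors.
Each step is a residue computation, and the inequalities on $k$ and $F$ control the residues at
$0$ and $\infty$.

The proof uses no geometry, but several of its ingredients come from there. The reflections are
the combinatorial form of the reflection functors for quiver varieties \cite{Nak03}. The passage
to the resolution through diagrams with large $2$-cores is modeled on \cite{Nagao,Nak07}. The
degree bound in Lemma~\ref{lem:flop} is a window condition of the kind studied in \cite{HLS}.
Relations between instanton sums on the orbifold and on the resolution were proposed in four
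dimensions in \cite{IMO}, and proved by Ohkawa \cite{Oh} by geometric wall-crossing. A
five-dimensional version for $N=2$ was proposed in \cite[Appendix~B]{BS16}.

\medskip
{\bf Plan of the paper.}
Section~\ref{s:def} defines the Nekrasov functions and the tau functions.

Section~\ref{s:results} states the bilinear relations.

Section~\ref{s:subsets} proves two identities for sums over subsets.

Section~\ref{s:orb} applies them to colored diagrams.

Section~\ref{s:refl} compares the orbifold with the resolution (Theorem~\ref{th:compare}).

Section~\ref{s:fact} completes the proofs of the theorems of Section~\ref{s:results}.

Section~\ref{s:appl} deduces \eqref{eq:BGM} and recovers \eqref{eq:BG}.

\section{Nekrasov functions and tau functions}\label{s:def}

Throughout, $N\ge1$, $F\ge0$ and $k$ are integers, and $z$ is a formal variable. The parameters
$q_1,q_2$, $u_1,\dots,u_N$ and the masses $\xi_1,\dots,\xi_F$ are in general position. Their
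logarithms are fixed, so fractional powers make sense. We put $p=q_1q_2$. By the case $p=1$ we
mean that $\log q_1+\log q_2=0$ and everything else is generic. For $n\in\ZZ^N$ we write
$|n|=\sum n_\alpha$, $n^2=\sum n_\alpha^2$ and $uq^n=(u_\alpha q^{n_\alpha})_\alpha$. We also put
$\one=(1,\dots,1)$.

\subsection{Characters}

A \emph{character} is a finite sum $X=\sum n_x\,x$ of Laurent monomials with integer
coefficients. We put $X^*=\sum n_x\,x^{-1}$ and
\[
\rk X=\sum n_x,\qquad \det X=\prod x^{n_x},\qquad
\br X=\prod(1-x)^{-n_x},\qquad \Phi(X)=\prod\varphi(x)^{n_x},
\]
where
\[
\varphi(x)=z\,\big(p^{1/2}x\big)^k\prod_{f=1}^F\big(1-\xi_f\,p^{1/2}x\big).
\]
The product $\br X$ is defined if $X$ has no constant term.

We regard Young diagrams as subsets of $\ZZ_{\ge0}^2$. For an $N$-tuple $\lambda$ of diagrams put
\[
V_\lambda(u;q_1,q_2)=\sum_{\alpha=1}^N\ \sum_{(i,j)\in\lambda_\alpha}u_\alpha q_1^iq_2^j .
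\]
For characters $W,V$ and $P=(1-q_1)(1-q_2)$ put
\begin{equation}\label{eq:N}
\cN(W,V;q_1,q_2)=WV^*+pW^*V-PVV^*=\frac pP\big(WW^*-(W-PV)(W-PV)^*\big).
\end{equation}
The two expressions agree because $P=pP^*$. Let $\cN_\lambda$ be this character for
$W=\sum u_\alpha$ and $V=V_\lambda$. It is a sum of $2N|\lambda|$ monomials. Those which do not
contain $u$ have the form $q_1^{a+1}q_2^{-b}$ or $q_1^{-a}q_2^{b+1}$ with $a,b\ge0$, see
\cite[Theorem~2.11]{NY}. Hence $\cN_\lambda$ has no constant term, and this remains true at $p=1$.

\subsection{Nekrasov functions}

For $|q_1|,|q_2|\ne1$, the double Pochhammer symbol is the meromorphic function of $x$ given near
$x=0$ by
\begin{equation}\label{eq:poch}
(x;q_1,q_2)_\infty=\exp\Big(-\sum_{l\ge1}\frac{x^l}{l(1-q_1^l)(1-q_2^l)}\Big).
\end{equation}

\begin{Definition}
The Nekrasov function is
$\cZ(u;q_1,q_2|z)=\cZ_{\rm cl}\,\cZ_{\text{\rm 1-loop}}\,\cZ_{\rm inst}$, where
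\begin{gather*}
\log\cZ_{\rm cl}=-\sum_\alpha
\frac{3\log z\,\log^2u_\alpha+k\log^3u_\alpha}{6\log q_1\log q_2}
-\frac k{12}\sum_\alpha\log u_\alpha,\\
\cZ_{\text{\rm 1-loop}}=
\frac{\prod_{\alpha\ne\beta}(pu_\alpha/u_\beta;q_1,q_2)_\infty}
{\prod_{\alpha,f}(p^{1/2}\xi_fu_\alpha;q_1,q_2)_\infty},\qquad
\cZ_{\rm inst}=\sum_\lambda\Phi(V_\lambda)\br{\cN_\lambda}.
\end{gather*}
\end{Definition}

For $(q_1,q_2)=(q^{-1},q)$ we write $\cZ(u|z)$. For $F=0$ this is the function in \eqref{eq:Tj};
the last term of $\log\cZ_{\rm cl}$ vanishes there, since $\sum\log u_\alpha=0$. Conventions for
the sign of $k$ vary, and our results cover both. For $k=F=0$ we get the function in
\eqref{eq:BG}; note that $(x;q^{-1},q)_\infty=1/(qx;q,q)_\infty$.

\subsection{Tau functions}

We follow the construction given for $N=2$ in \cite{BGM17}. Let
$s_1,\dots,s_N,\mathsf a,\mathsf b$ be commuting invertible symbols. Moving one of them from the
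left of a function to its right applies to this function the substitution
\[
s_\alpha\colon u_\alpha\mapsto pu_\alpha,\qquad
\mathsf b\colon z\mapsto pz,\qquad
\mathsf a\colon(q_1,q_2)\mapsto\big(pq_1,p^{-1}q_2\big).
\]
The remaining variables are unchanged. In particular, $p$ is central.

\begin{Definition}\label{def:tau}
For $j,l\in\ZZ$ put
\[
\tau_{j,l}=\sum_{n\in\ZZ^N,\ |n|=j}
\cZ\big(uq_2^n;q_1,q_2\big|q_2^lz\big)\,s^n\,\mathsf b^l\,\mathsf a .
\]
\end{Definition}

Put $t_1=q_1q_2^{1/2}$ and $t_2=q_2^{1/2}$. Then $t_1t_2=p$, $(q_1,q_2)=(t_1/t_2,t_2^2)$ and
$(pq_1,p^{-1}q_2)=(t_1^2,t_2/t_1)$.

\begin{Definition}
For $w\in\ZZ^N$ and $r,d\in\ZZ$ put
\begin{equation}\label{eq:B}
B^w_{r,d}(u|z)=\sum_{\substack{\nu\in w+2\ZZ^N\\ |\nu|=r}}
\cZ\big(ut_1^\nu;t_1^2,t_2/t_1\big|t_1^dz\big)\,
\cZ\big(ut_2^\nu;t_1/t_2,t_2^2\big|t_2^dz\big).
\end{equation}
\end{Definition}

Up to a common factor, the $\nu$th term is $z^{\nu^2/4}$ times a power series in $z$, see
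\eqref{eq:clprod}. So the sum is well defined.

\begin{Lemma}\label{lem:product}
We have
\[
\tau_{j,l}\,\tau_{j',l'}=\sum_{|w|=j+j'}
B^w_{j-j',\,l-l'}\big(ut_2^w\big|t_2^{l+l'}z\big)\,s^w\,\mathsf b^{l+l'}\mathsf a^2 .
\]
\end{Lemma}

\begin{proof}
The terms with indices $n$ and $n'$ contribute the function
\[
\cZ\big(uq_2^n;q_1,q_2\big|q_2^lz\big)\,
\cZ\big(up^n(q_2/p)^{n'};pq_1,q_2/p\,\big|\,p^l(q_2/p)^{l'}z\big).
\]
Put $w=n+n'$ and $\nu=n-n'$. Then $q_2^n=t_2^wt_2^\nu$ and $p^n(q_2/p)^{n'}=t_2^wt_1^\nu$. The
shifts of $z$ are rewritten in the same way.
\end{proof}

\section{Bilinear relations}\label{s:results}

Here we collect the statements; their proofs occupy Sections~\ref{s:subsets}--\ref{s:fact}. In
each theorem, the relation on tau functions follows from the relation on the sums \eqref{eq:B} by
Lemma~\ref{lem:product}. Put
\[
y=\frac{(-1)^Np^{-N/2}z}{u_1\cdots u_N}\quad\text{if }k=-N,\qquad
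y=0\quad\text{otherwise}.
\]

\begin{Theorem}\label{th:toda}
Let $-N\le k\le N-F$. For every $w$,
\[
B^w_{0,2}=B^w_{0,0}-\frac{1-p^{-1}y}{1-y}\,B^w_{2,0}.
\]
Consequently,
\[
\tau_{j,l+1}\,\tau_{j,l-1}=\tau_{j,l}^2
-\frac{1-p^{-1}q_2^{l-j}y}{1-q_2^{l-j}y}\,\tau_{j+1,l}\,\tau_{j-1,l}.
\]
\end{Theorem}

\begin{Theorem}\label{th:comm}
Let $-N\le k\le N-F$, and suppose that
\begin{equation}\label{eq:range}
0\le r\le N,\qquad |d|\le r+1,\qquad r-N-1\le d+k\le N-F-r+1 .
\end{equation}
Then $B^w_{r,d}=p^{rd/2}B^w_{-r,-d}$ for every $w$. Consequently,
\[
\tau_{j+r,l+d}\,\tau_{j,l}=p^{rd/2}\,\tau_{j,l}\,\tau_{j+r,l+d}.
\]
\end{Theorem}

\begin{Remark}
Let $F=0$. Take integers $l_j$ with $|l_{j+1}-l_j|\le1$ and $l_{j+N}=l_j-k$, and consider the
strip formed by the points $(j,l_j)$ and $(j,l_j+1)$. Up to a reflection, these are the strips
which carry the Toda quivers in \cite[Section~2.2]{BGM}. Conditions \eqref{eq:range} hold for any
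two points of the strip at horizontal distance $r\le N$. So the tau functions attached to one
quiver commute up to powers of $p$.
\end{Remark}

\begin{Theorem}\label{th:selfdual}
Let $(q_1,q_2)=(q^{-1},q)$, and let $k\in\ZZ$ and $F\ge0$ be arbitrary. Then
$B^w_{0,2}=B^w_{0,0}-B^w_{2,0}$ for every $w$. Consequently, the series
$\tau_j(z)=\sum_{|n|=j}s^n\cZ(uq^n|z)$ in commuting variables satisfy
\begin{equation}\label{eq:UN}
\tau_j(qz)\,\tau_j\big(q^{-1}z\big)=\tau_j(z)^2-\tau_{j+1}(z)\,\tau_{j-1}(z).
\end{equation}
\end{Theorem}

\section{Sums over subsets}\label{s:subsets}

Let $h_1,\dots,h_M$ and $p$ be independent variables. For a Laurent polynomial $g(x)$ put
\begin{align*}
G_a(g)&=\sum_{|I|=a}
\frac{\prod_{i\in I}g(h_i)}{\prod_{i\in I,\,j\notin I}(1-h_j/h_i)(1-ph_i/h_j)},\\
G'_a(g)&=\sum_{|I|=a}
\frac{\prod_{i\in I}g(p^{-1}h_i)}{\prod_{i\in I,\,j\notin I}(1-h_i/h_j)(1-ph_j/h_i)},
\end{align*}
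where $I\subset\{1,\dots,M\}$. Empty sums are zero. These are the localization sums for the
cotangent bundle of a Grassmannian and for its flop. At $p=1$ they coincide term by term.

\begin{Lemma}\label{lem:three}
If $M=2a$, then $(h_1\cdots h_M)^{-1}G_a(px^2)=G_a(1)-G_{a+1}(1)$.
\end{Lemma}

\begin{proof}
The case $a=0$ is trivial, so let $a\ge1$. For a weakly decreasing sequence $\kappa\in\ZZ^M$, the
Schur function is
\[
s_\kappa(h)=\sum_{\sigma\in S_M}\sigma\Big(h^\kappa\prod_{i<j}(1-h_j/h_i)^{-1}\Big).
\]
Expand the sums in powers of $p$ by the Cauchy identity \cite[Chapter~I, (4.3)]{Mac}:
\[
\prod_{i\in I,\,j\notin I}(1-ph_i/h_j)^{-1}
=\sum_\rho p^{|\rho|}\,s_\rho(h_i:i\in I)\,s_\rho\big(h_j^{-1}:j\notin I\big).
\]
Grouping the permutations in the formula for $s_\kappa$ into cosets of $S_b\times S_{M-b}$, we
obtain
\[
G_b(1)=\sum_\rho p^{|\rho|}\,s_{(\rho_1,\rho_2,\dots,0,\dots,-\rho_2,-\rho_1)}(h),
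\]
where $\rho$ runs over partitions with at most $\min(b,M-b)$ parts. The left-hand side of the
lemma differs from $G_a(1)$ by the factor $p^a\prod_{i\in I}h_i\prod_{j\notin I}h_j^{-1}$ in each
term. This factor replaces $\rho$ by $\rho+(1^a)$. So the left-hand side is the sum over $\rho$
with exactly $a$ parts. The two terms on the right are the sums over $\rho$ with at most $a$ parts
and with at most $a-1$ parts.
\end{proof}

\begin{Lemma}\label{lem:flop}
Let $a\ge0$ and $\mu=M-2a\ge0$. Suppose that all exponents of $g$ lie between $-\mu-2$ and
$\mu+1$, and let $g_-$ be the coefficient of $x^{-\mu-2}$. Then
\[
G_a(g)-G'_a(g)=\frac{(-1)^{M+1}(1-p)\,g_-}{h_1\cdots h_M}\,G_{a-1}\big(px^2g\big).
\]
In particular, $G_a(g)=G'_a(g)$ if all exponents of $g$ have absolute value at most $\mu+1$.
\end{Lemma}

\begin{proof}
We may assume $a\ge1$. For a Laurent polynomial $\psi$ consider the form
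\[
\frac{\psi(x)}{\prod_j(1-h_j/x)(1-px/h_j)}\,\frac{dx}x .
\]
Let $\ell(\psi)$ be the sum of its residues at the points $h_i$, and let $\ell'(\psi)$ be minus
the sum of its residues at the points $h_i/p$. Explicitly,
\[
\ell(\psi)=\sum_i\frac{\psi(h_i)}{\prod_{j\ne i}(1-\frac{h_j}{h_i})\prod_j(1-\frac{ph_i}{h_j})},
\qquad
\ell'(\psi)=\sum_i\frac{\psi(h_i/p)}{\prod_{j\ne i}(1-\frac{h_i}{h_j})\prod_j(1-\frac{ph_j}{h_i})}.
\]
Suppose the exponents of $\psi$ lie between $-M$ and $M-1$. Then there is no residue at $\infty$,
and only the coefficient $\delta(\psi)$ of $x^{-M}$ contributes to the residue at $0$. So on such
polynomials
\[
\ell'=\ell-\theta\,\delta,\qquad \theta=\frac{(-1)^{M+1}}{h_1\cdots h_M}.
\]

Now consider the symmetric Laurent polynomial
\[
K_a(g)=\prod_{b\ne c}(1-x_b/x_c)\prod_{b,c}(1-px_b/x_c)\prod_bg(x_b),\qquad 1\le b,c\le a.
\]
It vanishes when two variables coincide. Its first two products cancel the factors with
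$i,j\in I$ in the denominators above. Hence $\ell^{\otimes a}K_a(g)=a!\,G_a(g)$ and
$\ell'^{\,\otimes a}K_a(g)=a!\,G'_a(g)$.

The exponents of $K_a(g)$ in each variable lie between $-2(a-1)-\mu-2=-M$ and
$2(a-1)+\mu+1=M-1$. So we may substitute $\ell'=\ell-\theta\delta$ in each variable. The total
degree of any monomial in any two variables is at least $-4(a-2)-2(\mu+2)=-2M+4$. Therefore the
terms which contain $\delta$ at least twice vanish. Finally, the coefficient of $x_a^{-M}$ in
$K_a(g)$ is $(1-p)g_-K_{a-1}(px^2g)$. Thus
\[
a!\big(G_a(g)-G'_a(g)\big)=a\,\theta\,(1-p)\,g_-\,(a-1)!\,G_{a-1}\big(px^2g\big).\qedhere
\]
\end{proof}

\section{Relations on the orbifold}\label{s:orb}

\subsection{Colored characters}

The sum $B^w_{r,d}$ depends only on $w$ modulo $2$, so from now on we fix $w\in\{0,1\}^N$. We
grade the Laurent polynomials in $t_1,t_2,u_1,\dots,u_N$ by $\ZZ/2\ZZ$, giving degree $1$ to
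$t_1,t_2$ and degree $w_\alpha$ to $u_\alpha$. We call this degree the \emph{color} and write
$X=X_0+X_1$. Color indices are read modulo $2$.

Put $W=\sum u_\alpha$ and $P=(1-t_1)(1-t_2)$. For a character $V$ define
\[
E(V)=W-PV,\qquad T(V)=\cN(W,V;t_1,t_2)_0,\qquad
f_d(V)=\Phi(V_0)\,\big(\det E_1(V)\big)^{-d/2}.
\]
Then $\rk E(V)=N$, $\det E(V)=u_1\cdots u_N$, and
\begin{equation}\label{eq:Ec}
E_c(V)=W_c-(1+p)V_c+(t_1+t_2)V_{c+1}.
\end{equation}
If $X$ has color $c$, then \eqref{eq:N} gives
\begin{equation}\label{eq:TX}
T(V+X)=T(V)+X^*E_c(V)+pXE_c(V)^*-(1+p)XX^*.
\end{equation}

\begin{Definition}
The \emph{reflection} of color $c$ is the affine map $\beta_cV=V+p^{-1}E_c(V)$.
\end{Definition}

By \eqref{eq:Ec} and \eqref{eq:TX},
\begin{equation}\label{eq:beta}
\begin{gathered}
T(\beta_cV)=T(V),\qquad E_c(V)=-pE_c(\beta_cV),\\
E_{c+1}(V)=E_{c+1}(\beta_cV)+(t_1+t_2)E_c(\beta_cV).
\end{gathered}
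\end{equation}

\subsection{Classes of diagrams}

From now on $V_\lambda$ without arguments means $V_\lambda(u;t_1,t_2)$. The \emph{weight} of a
box is its monomial in $V_\lambda$, and the box has the color of its weight. The character
$T(V_\lambda)$ is a part of $\cN_\lambda$. Hence $\br{T(V_\lambda)}$ is defined, also at $p=1$.

A \emph{$c$-class} is the set of all $N$-tuples of diagrams whose boxes of color $c+1$ are the
same as those of some given tuple.

\begin{Lemma}\label{lem:class}
Each $c$-class has a smallest element. Let $U$ be its character, let $h_1,\dots,h_M$ be the
weights of its addable boxes of color $c$, and put $H=\sum h_i$. Then $E_c(U)=H$. The elements of
the class correspond to the subsets $I\subset\{1,\dots,M\}$, and their characters are $U+S$, where
$S=\sum_{i\in I}h_i$. With $\bar S=H-S$ we have
\begin{equation}\label{eq:class}
\begin{gathered}
E_c(U+S)=\bar S-pS,\qquad T(U+S)=T(U)+S^*\bar S+pS\bar S^*,\\
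\beta_c(U+\bar S)=U+p^{-1}S .
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
All neighbors of a position $(i,j)$ of color $c$ have color $c+1$. This position must be occupied
if $(i+1,j)$ or $(i,j+1)$ is occupied. It must be empty if $(i-1,j)$ or $(i,j-1)$ lies in the
quadrant and is empty. All other positions of color $c$ can be filled independently. They are the
addable boxes of color $c$ of the smallest element, which has no removable boxes of color $c$.

For any tuple, $E(V_\lambda)$ is the sum of the weights of the addable boxes minus $p$ times the
sum of the weights of the removable boxes. This is seen by summing the geometric progression in
each row. Hence $E_c(U)=H$. Formulas \eqref{eq:class} now follow from \eqref{eq:Ec} and
\eqref{eq:TX}.
\end{proof}

Distinct addable boxes of one diagram lie on distinct diagonals. So $h_i/h_j$ is not a power of
$p$ for $i\ne j$, and the identities of Section~\ref{s:subsets} can be specialized to these
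weights. Suppose that a function $f$ on characters satisfies
$f(U+\sum x_i)=f(U)\prod g(x_i)$ for all monomials $x_i$ of color $c$. Then \eqref{eq:class} gives
\begin{equation}\label{eq:GG}
\begin{aligned}
\sum_{|I|=a}f(U+S)\br{T(U+S)}&=f(U)\br{T(U)}\,G_a(g),\\
\sum_{|I|=a}f\big(\beta_c(U+\bar S)\big)\br{T(U+\bar S)}&=f(U)\br{T(U)}\,G'_a(g).
\end{aligned}
\end{equation}
The first sum runs over the elements of the class with $\rk E_c=M-2a$. The second runs over those
with $\rk E_c=-(M-2a)$.

\subsection{Orbifold sums}

\begin{Definition}
For $r,d\in\ZZ$ put
\[
O_{r,d}=\sum_{\lambda:\ \rk E_1(V_\lambda)=-r}f_d(V_\lambda)\br{T(V_\lambda)}.
\]
\end{Definition}

The power of $z$ is the number of boxes of color $0$. Together with $r$ it determines the number
of boxes of color $1$. So $O_{r,d}$ is a power series in $z$ whose coefficients are finite sums.

\begin{Proposition}\label{prop:orb}
For all $k$ and $F$ we have
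\begin{enumerate}
\item[\rm(i)] $O_{0,2}=O_{0,0}-O_{2,0}$;
\item[\rm(ii)] $O_{-r,-d}=p^{-rd/2}O_{r,d}$ if $r\ge0$ and $|d|\le r+1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We check both relations on each $1$-class. For monomials $x_i$ of color $1$,
\[
f_d\Big(U+\sum x_i\Big)=\Phi(U_0)\,(\det H)^{-d/2}\prod\big(p^{1/2}x_i\big)^d .
\]

(i) Only classes with even $M=2a$ contribute. By \eqref{eq:GG}, the contributions to $O_{0,2}$,
$O_{0,0}$ and $O_{2,0}$ are $\Phi(U_0)\br{T(U)}$ times $(\det H)^{-1}G_a(px^2)$, $G_a(1)$ and
$G_{a+1}(1)$ respectively. Apply Lemma~\ref{lem:three}.

(ii) The contribution to $O_{-r,-d}$ is the first sum in \eqref{eq:GG}, with $f=f_{-d}$,
$M-2a=r$ and $g=(p^{1/2}x)^{-d}$. By Lemma~\ref{lem:flop} it equals the second sum. That is the
sum of $f_{-d}(\beta_1V)\br{T(V)}$ over the elements $V$ of the class with $\rk E_1(V)=-r$. For
such $V$, \eqref{eq:beta} gives $\det E_1(\beta_1V)=p^{-r}/\det E_1(V)$. Hence
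$f_{-d}(\beta_1V)=p^{-rd/2}f_d(V)$.
\end{proof}

\section{From the orbifold to the resolution}\label{s:refl}

\subsection{Iterated reflections}

For $n\in\ZZ$ put $[n]=(t_1^{n+1}-t_2^{n+1})/(t_1-t_2)$. This is a character of color $n$, and
\begin{gather*}
[n+1]=(t_1+t_2)[n]-p[n-1],\qquad [-n-2]=-p^{-n-1}[n],\\
\rk[n]=n+1,\qquad \det[n]=p^{n(n+1)/2}.
\end{gather*}
Let $\gamma_0$ be the identity and $\gamma_m=\beta_0\beta_1\cdots\beta_{m-1}$, with alternating
colors.

\begin{Lemma}\label{lem:gamma}
Let $m\ge0$, let $V$ be a character, and let $x$ be a monomial of color $m$. Then
\begin{gather}
\gamma_m(V+x)=\gamma_mV+[m]^*x+[m-1]^*x,\label{eq:gam1}\\
E_m(V)=[m]\,E_0(\gamma_mV)+[m-1]\,E_1(\gamma_mV).\label{eq:gam2}
\end{gather}
\end{Lemma}

\begin{proof}
The linear part of $\beta_c$ fixes $X_{c+1}$ and replaces $X_c$ by
$(t_1^{-1}+t_2^{-1})X_{c+1}-p^{-1}X_c$. If $[j-1]^*x$ has color $c$, it therefore sends
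$[j]^*x+[j-1]^*x$ to $[j+1]^*x+[j]^*x$. Starting from $j=0$, we get \eqref{eq:gam1} after $m$
steps.

For $0\le j\le m$ put $e_j=E_j(\beta_j\cdots\beta_{m-1}V)$, so that $e_0=E_0(\gamma_mV)$ and
$e_m=E_m(V)$. By \eqref{eq:beta}, $e_1=E_1(\gamma_mV)+(t_1+t_2)e_0$, and
$e_{j+1}=(t_1+t_2)e_j-pe_{j-1}$ for $j\ge1$. This proves \eqref{eq:gam2}.
\end{proof}

\begin{Definition}
For $m\ge0$ put
\[
O^{(m)}_{r,d}=\sum_{\lambda:\ \rk E_m(V_\lambda)=(m+1)N+r}f_d(\gamma_mV_\lambda)\br{T(V_\lambda)}.
\]
\end{Definition}

Thus $O^{(0)}_{r,d}=O_{r,d}$. On the pair $(v_0,v_1)=(\rk V_0,\rk V_1)$ the reflection $\beta_c$
acts by the bijection
\begin{equation}\label{eq:ranks}
v_c\mapsto\rk W_c-v_c+2v_{c+1}.
\end{equation}
By \eqref{eq:gam2}, the condition on $\lambda$ says that $\rk E_1(\gamma_mV_\lambda)=-r$. So $r$
and the power of $z$ determine the two ranks of $\gamma_mV_\lambda$, and hence those of
$V_\lambda$. Each coefficient of $O^{(m)}_{r,d}$ is therefore a finite sum.

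\begin{Proposition}\label{prop:step}
Let $m\ge1$ and $r\ge-N$.
\begin{enumerate}
\item[\rm(i)] We have $O^{(m-1)}_{r,d}=O^{(m)}_{r,d}$ if $p=1$, or if
\begin{equation}\label{eq:window}
-N\le k\le N-F,\qquad -N-r-1\le k-d\le N-F+r+1 .
\end{equation}
\item[\rm(ii)] If $k=-N$ and $F\le2N$, then
$O^{(m-1)}_{0,2}-O^{(m)}_{0,2}=(1-p^{-1})\,y^m\,O^{(m-1)}_{2,0}$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Put $c=m-1$ and $\mu=mN+r\ge0$. The sum $O^{(m-1)}_{r,d}$ runs over tuples with $\rk E_c=\mu$, and
$O^{(m)}_{r,d}$ runs over tuples with $\rk E_c=-\mu$. Since $\gamma_m=\gamma_{m-1}\beta_c$, the
contributions of a $c$-class are the two sums \eqref{eq:GG} with $f=f_d\circ\gamma_{m-1}$ and
$M-2a=\mu$.

Let us find the function $g$. By \eqref{eq:gam1}, adding a monomial $x$ of color $c$ to $V$ adds
$[m-1]^*x$ to $(\gamma_{m-1}V)_0$ and $[m-2]^*x$ to $(\gamma_{m-1}V)_1$. By \eqref{eq:Ec}, this
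multiplies $\det E_1(\gamma_{m-1}V)$ by $p^{3-2m}x^2$. Therefore $g=g_d$, where
\[
g_d(x)=\big(p^{m-3/2}x^{-1}\big)^d\,\Phi\big([m-1]^*x\big).
\]
The last factor is a product of $m$ values of $\varphi$. So $g_d$ is a Laurent polynomial with
exponents between $mk-d$ and $m(k+F)-d$.

(i) For $p=1$ we have $G_a=G'_a$ for any $g$. Otherwise, by Lemma~\ref{lem:flop}, it is enough to
have
\[
-mN-r-1\le mk-d,\qquad m(k+F)-d\le mN+r+1 .
\]
For $m=1$ this is the second condition in \eqref{eq:window}. The first condition extends it to all
$m\ge1$.

(ii) Now $\mu=mN$. The exponents of $g_2$ lie between $-\mu-2$ and $\mu-2$, and
\[
(g_2)_-=z^mp^{2m-3+Nm(m-2)/2},\qquad px^2g_2=p^{2m-2}g_0 .
\]
The class contributes $f_0(\gamma_{m-1}U)\br{T(U)}G_{a-1}(g_0)$ to $O^{(m-1)}_{2,0}$, and every
class which contributes to that sum occurs here. Put $\tilde E=E(\gamma_{m-1}U)$, so that
$f_2(\gamma_{m-1}U)=f_0(\gamma_{m-1}U)/\det\tilde E_1$. By Lemma~\ref{lem:flop}, the contribution
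of the class to $O^{(m-1)}_{0,2}-O^{(m)}_{0,2}$ equals its contribution to $O^{(m-1)}_{2,0}$
multiplied by
\begin{equation}\label{eq:ratio}
\frac{(-1)^{mN+1}(1-p)\,(g_2)_-\,p^{(2m-2)(a-1)}}{\det H\,\det\tilde E_1}.
\end{equation}
By \eqref{eq:gam2}, $H=[m-1]\tilde E_0+[m-2]\tilde E_1$. Taking ranks gives
$\rk\tilde E_1=-2a$ and $\rk\tilde E_0=N+2a$. Taking determinants then gives
\[
\det H\,\det\tilde E_1=(u_1\cdots u_N)^m\,p^{Nm(m-1)/2+2a(m-1)}.
\]
So \eqref{eq:ratio} equals $(1-p^{-1})y^m$ for every class.
\end{proof}

\subsection{Stabilization}

Define characters $\Delta_n$, $n\in\ZZ$, by $\Delta_0=0$ and $\Delta_{n+1}=\Delta_n+[n]$. For
$n\ge0$, $\Delta_n$ is the character of the staircase $\{(i,j):i+j<n\}$, and
$\Delta_{-1-n}=\sum_{j=0}^{n-1}p^{-j-1}[j]$. So $\Delta_n$ and $\Delta_{-1-n}$ have the same rank
in each color. The recursion for $[n]$ gives $1-P\Delta_n=[n]-p[n-1]$ for all $n\in\ZZ$.

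Let $\nu\equiv w+c\one\pmod 2$, and let $\lambda^1,\lambda^2$ be $N$-tuples of diagrams. Put
\begin{gather*}
V^{(1)}=V_{\lambda^1}\big(ut_1^\nu;t_1^2,t_2/t_1\big),\qquad
V^{(2)}=V_{\lambda^2}\big(ut_2^\nu;t_1/t_2,t_2^2\big),\\
V(\nu,\lambda^1,\lambda^2)=\sum_\alpha u_\alpha\Delta_{\nu_\alpha}+(1+t_1)V^{(1)}+(1+t_2)V^{(2)}.
\end{gather*}
Both $V^{(i)}$ have color $c$. For $V=V(\nu,\lambda^1,\lambda^2)$ we find
\begin{equation}\label{eq:Eres}
\begin{aligned}
E_c(V)&=\sum_\alpha u_\alpha[\nu_\alpha]-\big(1-t_1^2\big)V^{(1)}-\big(1-t_2^2\big)V^{(2)},\\
E_{c+1}(V)&=-p\sum_\alpha u_\alpha[\nu_\alpha-1]
+t_2\big(1-t_1^2\big)V^{(1)}+t_1\big(1-t_2^2\big)V^{(2)}.
\end{aligned}
\end{equation}
The second line gives $\beta_{c+1}V(\nu,\lambda^1,\lambda^2)=V(\nu-\one,\lambda^1,\lambda^2)$.
Hence, for $\nu\equiv w$,
\begin{equation}\label{eq:shift}
\gamma_mV(\nu+m\one,\lambda^1,\lambda^2)=V(\nu,\lambda^1,\lambda^2).
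\end{equation}
Still for $\nu\equiv w$, the character $(u_\alpha\Delta_{\nu_\alpha})_0$ vanishes at
$\nu_\alpha=-w_\alpha$, and it increases by $u_\alpha[\nu_\alpha]$ when $\nu_\alpha$ increases by
$2$. Therefore
\begin{equation}\label{eq:v}
\rk V(\nu,\lambda^1,\lambda^2)_0=\tfrac14\big(\nu^2-|w|\big)+|\lambda^1|+|\lambda^2| .
\end{equation}

\begin{Definition}
Put $R_{r,d}=\sum f_d(V)\br{T(V)}$, where $V=V(\nu,\lambda^1,\lambda^2)$ and the sum runs over all
$\lambda^1,\lambda^2$ and all $\nu\equiv w$ with $|\nu|=r$.
\end{Definition}

\begin{Proposition}\label{prop:stab}
The terms of $R_{r,d}$ are well defined, also at $p=1$. For each $v\in\ZZ$ and all sufficiently
large even $m$, the coefficients of $z^v$ in $O^{(m)}_{r,d}$ and in $R_{r,d}$ coincide.
\end{Proposition}

\begin{proof}
We use the following standard facts \cite[Chapter~I, \S1, Example~8]{Mac}. Removing dominoes from
a diagram for as long as possible leads to a uniquely determined staircase, its $2$-core. The
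number of diagrams with a given $2$-core and $K$ dominoes equals the number of pairs of diagrams
of total size $K$.

Take the staircase with $n\ge2K$ rows and a pair of diagrams of total size $K$. Lengthen its
successive rows by twice the rows of the first diagram, and its successive columns by twice the
columns of the second. Here rows are taken in the direction of $t_1$. The two added regions are
disjoint, since $n\ge2K$. Different pairs give different diagrams, each with the given $2$-core
and $K$ dominoes. By counting, all such diagrams arise. A box $(i,j)$ of the first diagram adds
the character $(1+t_1)t_1^{n+2i}(t_2/t_1)^j$, and similarly for the second. Consequently, if all
$n_\alpha\ge2K$, the $N$-tuples whose cores have $n_\alpha$ rows and which have $K$ dominoes in
total correspond bijectively to the pairs with $|\lambda^1|+|\lambda^2|=K$, and
\begin{equation}\label{eq:quot}
V_\lambda=V(n,\lambda^1,\lambda^2).
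\end{equation}

Now let $m$ be even, and let $\lambda$ contribute to the coefficient of $z^v$ in $O^{(m)}_{r,d}$.
Let $K$ be its total number of dominoes. There is a unique integer $n_\alpha\equiv w_\alpha$ such
that the core of $\lambda_\alpha$ has $n_\alpha$ or $-1-n_\alpha$ rows. The ranks of $V_\lambda$ in
the two colors are those of $V(n,\varnothing,\varnothing)$ plus $(K,K)$. So \eqref{eq:Ec} and
\eqref{eq:Eres} give $\rk E_1(V_\lambda)=-|n|$, whence $|n|=mN+r$. Put $\nu=n-m\one$. The maps
\eqref{eq:ranks} commute with translation by $(K,K)$. Hence \eqref{eq:shift} and \eqref{eq:v} give
\[
v=\tfrac14\big(\nu^2-|w|\big)+K .
\]
Thus $\nu$ and $K$ range over a finite set which does not depend on $m$. For large $m$ we have
$\nu_\alpha+m\ge2K$ on this whole set. Then \eqref{eq:quot} is a bijection between the tuples
contributing to $z^v$ in $O^{(m)}_{r,d}$ and the triples contributing to $z^v$ in $R_{r,d}$. By
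\eqref{eq:shift}, $\gamma_mV_\lambda=V(\nu,\lambda^1,\lambda^2)$. By \eqref{eq:beta},
$T(\gamma_mV_\lambda)=T(V_\lambda)$. So the corresponding terms are defined and equal.
\end{proof}

\begin{Theorem}\label{th:compare}
Let $r\ge-N$. If $p=1$, or if \eqref{eq:window} holds, then $R_{r,d}=O_{r,d}$. If $k=-N$ and
$F\le2N$, then
\[
R_{0,2}=O_{0,2}-\big(1-p^{-1}\big)\frac y{1-y}\,O_{2,0}.
\]
\end{Theorem}

\begin{proof}
Combine Propositions~\ref{prop:step} and~\ref{prop:stab}. In the second case \eqref{eq:window}
holds for $(r,d)=(2,0)$, so $O^{(m)}_{0,2}=O_{0,2}-(1-p^{-1})(y+\dots+y^m)\,O_{2,0}$.
\end{proof}

\section{Factorization and proofs of the main theorems}\label{s:fact}

\begin{Proposition}\label{prop:fact}
We have $B^w_{r,d}=C\,p^{-rd/4}R_{r,d}$, where $C$ does not depend on $r$ and $d$.
\end{Proposition}

\begin{proof}
We compare the terms with a fixed $\nu\equiv w$, $|\nu|=r$. Put $V=V(\nu,\lambda^1,\lambda^2)$ and
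$V^\circ=V(\nu,\varnothing,\varnothing)$. Let $P_1=(1-t_1^2)(1-t_2/t_1)$,
$P_2=(1-t_1/t_2)(1-t_2^2)$ and
\[
\chi_n=\frac{t_1^n}{P_1}+\frac{t_2^n}{P_2}=\frac{[n]-p^2[n-2]}{(1-t_1^2)(1-t_2^2)}.
\]
Then $\chi_n-\chi_{n+2}=[n]$. Moreover, $\chi_0$ and $\chi_1=\chi_{-1}$ are the parts of $1/P$ of
colors $0$ and $1$.

\emph{Instanton parts.} For a character $X$ put $\pi_iX=X_0+t_i^{-1}X_1$. Then
\[
\Big(\frac{XX^*}P\Big)_0=\chi_0(X_0X_0^*+X_1X_1^*)+\chi_1X_0X_1^*+\chi_{-1}X_1X_0^*
=\sum_{i=1,2}\frac{\pi_iX\,(\pi_iX)^*}{P_i}.
\]
We have $\pi_iW=\sum u_\alpha t_i^{-w_\alpha}$. By \eqref{eq:Eres},
$\pi_iE(V)=W^{(i)}-P_iV^{(i)}$, where $W^{(i)}=\sum u_\alpha t_i^{\nu_\alpha}$. Substituting in the
second expression in \eqref{eq:N}, we get
\begin{gather}
T(V)=T(V^\circ)+\cN\big(W^{(1)},V^{(1)};t_1^2,t_2/t_1\big)
+\cN\big(W^{(2)},V^{(2)};t_1/t_2,t_2^2\big),\notag\\
T(V^\circ)=\sum_{\alpha\ne\beta}\frac{pu_\alpha}{u_\beta}
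\big(\chi_{w_\beta-w_\alpha}-\chi_{\nu_\alpha-\nu_\beta}\big).\label{eq:Tcirc}
\end{gather}
Next, $V_0=V_0^\circ+V^{(1)}+V^{(2)}$, and \eqref{eq:Eres} gives
\begin{equation}\label{eq:detE}
\big(\det E_1(V)\big)^{-1}
=p^{(\nu^2+r)/2}\,t_1^{2|\lambda^1|}t_2^{2|\lambda^2|}\prod_\alpha u_\alpha^{\nu_\alpha}.
\end{equation}
So the sum of $f_d(V)\br{T(V)}$ over $\lambda^1,\lambda^2$ equals $f_d(V^\circ)\br{T(V^\circ)}$
times the product of the two instanton parts in \eqref{eq:B}.

\emph{One-loop parts.} Put
$\Pi_n(x)=(xt_1^n;t_1^2,t_2/t_1)_\infty\,(xt_2^n;t_1/t_2,t_2^2)_\infty$. By \eqref{eq:poch},
$\Pi_n(x)=\Pi_{n'}(x)\br{x(\chi_{n'}-\chi_n)}$ whenever $n\equiv n'\pmod2$. The description of
$(u_\alpha\Delta_{\nu_\alpha})_0$ before \eqref{eq:v} shows that
$V_0^\circ=\sum u_\alpha(\chi_{-w_\alpha}-\chi_{\nu_\alpha})$. Together with \eqref{eq:Tcirc}, this
shows that the product of the two one-loop parts is
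\[
\frac{\prod_{\alpha\ne\beta}\Pi_{\nu_\alpha-\nu_\beta}(pu_\alpha/u_\beta)}
{\prod_{\alpha,f}\Pi_{\nu_\alpha}(p^{1/2}\xi_fu_\alpha)}
=C_1\,\br{T(V^\circ)}\prod_f\br{-p^{1/2}\xi_fV_0^\circ}.
\]
Here $C_1$ is the value of the left-hand side at $\nu=-w$.

\emph{Classical parts.} Let $\varepsilon_i=\log t_i$,
$\kappa_1=2\varepsilon_1(\varepsilon_2-\varepsilon_1)$ and
$\kappa_2=2\varepsilon_2(\varepsilon_1-\varepsilon_2)$. For $j=1,2,3$, the sum
$\sum_i\varepsilon_i^j/\kappa_i$ equals $0$, $-\frac12$ and $-\frac12\log p$ respectively. Hence the
product of the two classical parts is
\begin{equation}\label{eq:clprod}
C_2\,z^{\nu^2/4}\,p^{d\nu^2/4}\prod_\alpha
u_\alpha^{k\nu_\alpha^2/4+d\nu_\alpha/2}\,p^{k(\nu_\alpha^3-\nu_\alpha)/12},
\end{equation}
where $C_2$ does not depend on $\nu$ and $d$. On the other hand,
$\det(p^{1/2}[n])=p^{(n+1)^2/2}$. Changing $\nu_\alpha$ in steps of $2$, starting from
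$-w_\alpha$, we get
\[
\det\big(p^{1/2}V_0^\circ\big)
=\prod_\alpha u_\alpha^{(\nu_\alpha^2-w_\alpha)/4}\,p^{(\nu_\alpha^3-\nu_\alpha)/12}.
\]
In view of \eqref{eq:v} and \eqref{eq:detE}, expression \eqref{eq:clprod} therefore equals
\[
C_3\,p^{-rd/4}\,z^{\rk V_0^\circ}\,\det\big(p^{1/2}V_0^\circ\big)^k\,
\big(\det E_1(V^\circ)\big)^{-d/2},
\qquad C_3=C_2\,z^{|w|/4}\prod_\alpha u_\alpha^{kw_\alpha/4}.
\]
So the classical and one-loop parts together give
$C_1C_3\,p^{-rd/4}f_d(V^\circ)\br{T(V^\circ)}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:toda}]
Condition \eqref{eq:window} holds for $(r,d)=(0,0)$ and $(2,0)$. It holds for $(0,2)$ unless
$k=-N$. In either case, Theorem~\ref{th:compare} and Proposition~\ref{prop:orb}(i) give
\[
R_{0,2}=R_{0,0}-\Big(1+\frac{(1-p^{-1})y}{1-y}\Big)R_{2,0}
=R_{0,0}-\frac{1-p^{-1}y}{1-y}\,R_{2,0}.
\]
Apply Proposition~\ref{prop:fact}; here $rd=0$ in all three terms. The substitution in
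Lemma~\ref{lem:product} has $|w|=2j$, so it turns $y$ into $q_2^{l-j}y$ in every Fourier
coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:comm}]
Condition \eqref{eq:window} holds for $(r,d)$ because $|d|\le r+1$. It holds for $(-r,-d)$ by the
last inequalities in \eqref{eq:range}, and $-r\ge-N$. The claim follows from
Theorem~\ref{th:compare} and Propositions~\ref{prop:orb}(ii) and~\ref{prop:fact}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:selfdual}]
Combine the case $p=1$ of Theorem~\ref{th:compare} with Propositions~\ref{prop:orb}(i)
and~\ref{prop:fact}. For $p=1$ the symbols $s_\alpha,\mathsf a,\mathsf b$ are central, and
$\tau_{j,l}=\tau_j(q^lz)\,\mathsf b^l\mathsf a$.
\end{proof}

\section{Periodic Toda equation and conformal blocks}\label{s:appl}

In this section $(q_1,q_2)=(q^{-1},q)$ with $|q|\ne1$, and $F=0$. All terms of $\cZ(uq^n|z)$ are
regular as long as $u_\alpha/u_\beta\notin q^{\ZZ}$ for $\alpha\ne\beta$. So \eqref{eq:UN} holds for
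all such $u$.

\subsection{Generic solution}

\begin{Corollary}\label{cor:BGM}
Let $\sum\log u_\alpha=\sum\log s_\alpha=0$ and $u_\alpha/u_\beta\notin q^\ZZ$ for $\alpha\ne\beta$.
Then the series \eqref{eq:Tj} satisfy \eqref{eq:BGM}, for all $N\ge1$ and $k\in\ZZ$.
\end{Corollary}

\begin{proof}
If $\sum\log v_\alpha=0$, the definition of $\cZ$ gives
\[
\cZ(q^cv|z)=z^{Nc^2/2}\,q^{kNc^3/6-kNc/12}\,\cZ\big(v\big|q^{kc}z\big).
\]
The vectors $\Lambda=n-\frac jN\one$ with $|n|=j$ form the coset $Q+\omega_j$. Taking $c=j/N$ and
$v=uq^\Lambda$, we obtain
\[
\tau_j(z)=z^{j^2/2N}\,q^{kj^3/6N^2-kj/12}\,\cT_j\big(q^{kj/N}z\big).
\]
Substitute this in \eqref{eq:UN} and divide by the square of the prefactor. The last term acquires
the factor $z^{1/N}q^{kj/N^2}=(q^{kj/N}z)^{1/N}$. This is \eqref{eq:BGM} at the point $q^{kj/N}z$.
\end{proof}

Theorems~\ref{th:toda} and~\ref{th:selfdual} and Corollary~\ref{cor:BGM} together prove
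Theorem~\ref{th:intro}.

\subsection{Algebraic solution}

\begin{Corollary}[Bershtein--Gonin \cite{BG}]
Identity \eqref{eq:BG} holds.
\end{Corollary}

\begin{proof}
Take $k=0$, $s_i=1$ and $u_i=q^{i/N}$ for $i=0,\dots,N-1$. The left-hand side of \eqref{eq:BG} is
then $\tau_0(z)$. The map $n\mapsto(n_{N-1}+1,n_0,\dots,n_{N-2})$ increases $|n|$ by $1$ and
multiplies the set $\{u_iq^{n_i}\}$ by $q^{1/N}$. The function $\cZ$ is symmetric in $u$, and a
common rescaling of $u$ affects only $\cZ_{\rm cl}$. Hence $\tau_{j+1}=z^{1/2+j/N}\tau_j$, and
\eqref{eq:UN} becomes
\[
\tau_0(qz)\,\tau_0\big(q^{-1}z\big)=\big(1-z^{1/N}\big)\tau_0(z)^2 .
\]
For $|n|=0$, the leading exponent of $z$ in the $n$th term exceeds that in the zeroth term by
\[
\frac{n^2}2+\sum_i\frac{i\,n_i}N=\frac{n^2}2+\sum_i\frac{2i-N+1}{2N}\,n_i .
\]
For $n\ne0$ this is a positive element of $\frac1N\ZZ$. Therefore
\[
\tau_0(z)=\frac{z^{\sum_ii^2/2N^2}}{\prod_{i\ne j}\big(q^{1+\frac{i-j}N};q,q\big)_\infty}\,
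\exp\Big(\sum_{l\ge1}c_lz^{l/N}\Big)
\]
for some constants $c_l$. The equation gives $c_l\,(q^{l/N}+q^{-l/N}-2)=-1/l$. By \eqref{eq:poch},
the exponential equals $(q^{1/N}z^{1/N};q^{1/N},q^{1/N})_\infty$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize\itemsep=0pt

\bibitem{BGM17}
Bershtein M., Gavrylenko P., Marshakov A., Cluster integrable systems, $q$-Painlev\'e equations
and their quantization, \textit{J.~High Energy Phys.} \textbf{2018} (2018), no.~2, 077,
arXiv:1711.02063.

\bibitem{BGM}
Bershtein M., Gavrylenko P., Marshakov A., Cluster Toda chains and Nekrasov functions,
\textit{Theoret. and Math. Phys.} \textbf{198} (2019), 157--188, arXiv:1804.10145.

\bibitem{BG}
Bershtein M., Gonin R., Twisted representations of algebra of $q$-difference operators, twisted
$q$-$W$ algebras and conformal blocks, \textit{SIGMA} \textbf{16} (2020), 077, arXiv:1906.00600.

\bibitem{BS16}
Bershtein M., Shchechkin A., $q$-deformed Painlev\'e $\tau$ function and $q$-deformed conformal
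blocks, \textit{J.~Phys.~A} \textbf{50} (2017), 085202, arXiv:1608.02566.

\bibitem{BS18}
Bershtein M., Shchechkin A., Painlev\'e equations from Nakajima--Yoshioka blowup relations,
\textit{Lett. Math. Phys.} \textbf{109} (2019), 2359--2402, arXiv:1811.04050.

\bibitem{BST1}
Bonelli G., Shchechkin A., Tanzini A., Refined Painlev\'e/gauge theory correspondence and quantum
tau functions, arXiv:2502.01499.

\bibitem{BST2}
Bonelli G., Shchechkin A., Tanzini A., Bilinear tau forms of quantum Painlev\'e equations and
$\mathbb C^2/\mathbb Z_2$ blowup relations in SUSY gauge theories, arXiv:2512.25051.

\bibitem{GGH}
Gavrylenko P., Grassi A., Hao Q., Connecting topological strings and spectral theory via
non-autonomous Toda equations, arXiv:2304.11027.

\bibitem{GM}
Gu J., Majtara I., Blowup Wilson loop fusion in 5d $\mathcal N=1$ SYM from Hirota hierarchy,
arXiv:2611.40854.

\bibitem{HLS}
Halpern-Leistner D., Sam S.V., Combinatorial constructions of derived equivalences,
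\textit{J.~Amer. Math. Soc.} \textbf{33} (2020), 735--773.

\bibitem{IMO}
Ito Y., Maruyoshi K., Okuda T., Scheme dependence of instanton counting in ALE spaces,
arXiv:1303.5765.

\bibitem{JNS}
Jimbo M., Nagoya H., Sakai H., CFT approach to the $q$-Painlev\'e VI equation,
\textit{J.~Integrable Syst.} \textbf{2} (2017), xyx009, arXiv:1706.01940.

\bibitem{KW}
Kim M., Wang X., Bootstrapping bilinear relations of discrete Painlev\'e systems from 5d gauge
theories, arXiv:2608.15756.

\bibitem{Mac}
Macdonald I.G., Symmetric functions and Hall polynomials, 2nd ed., Oxford University Press, 1995.

\bibitem{MN}
Matsuhira Y., Nagoya H., Combinatorial expressions for the tau functions of $q$-Painlev\'e V and
III equations, \textit{SIGMA} \textbf{15} (2019), 074, arXiv:1811.03285.

\bibitem{Nagao}
Nagao K., Quiver varieties and Frenkel--Kac construction, \textit{J.~Algebra} \textbf{321}
(2009), 3764--3789.

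\bibitem{Nagoya}
Nagoya H., On $q$-isomonodromic deformations and $q$-Nekrasov functions, \textit{SIGMA}
\textbf{17} (2021), 050, arXiv:2004.13916.

\bibitem{Nak03}
Nakajima H., Reflection functors for quiver varieties and Weyl group actions,
\textit{Math. Ann.} \textbf{327} (2003), 671--721.

\bibitem{Nak07}
Nakajima H., Sheaves on ALE spaces and quiver varieties, \textit{Mosc. Math.~J.} \textbf{7}
(2007), 699--722.

\bibitem{NY}
Nakajima H., Yoshioka K., Instanton counting on blowup. I. 4-dimensional pure gauge theory,
\textit{Invent. Math.} \textbf{162} (2005), 313--355, arXiv:math/0306198.

\bibitem{NO}
Nekrasov N., Okounkov A., Seiberg--Witten theory and random partitions, arXiv:hep-th/0306238.

\bibitem{Oh}
Ohkawa R., Functional equations of Nekrasov functions proposed by Ito--Maruyoshi--Okuda,
arXiv:1804.00771.

\bibitem{Sh}
Shchechkin A., Blowup relations on $\mathbb C^2/\mathbb Z_2$ from Nakajima--Yoshioka blowup
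relations, arXiv:2006.08582.

\bibitem{St}
Stoyan A., Blowup relations and $q$-Painlev\'e VI, preprint, 2025.

\end{thebibliography}
\end{document}
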